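\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[french,english]{babel}

\newcommand{\comm}{\operatorname{Comm}}
\newcommand{\mld}{\operatorname{Mould}}
\newcommand{\arbu}{\operatorname{Arb}}
\newcommand{\zinb}{\operatorname{Zinb}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tri}{\triangleleft}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{A short construction of the anticyclic operad of shrubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Chapoton's results on shrubs: they form an
  operad with a binary quadratic presentation, and this operad embeds in
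  the Zinbiel operad, where its signed version is the smallest anticyclic
  set-suboperad containing the commutative operad. The embedding is proved
  directly, for a larger class of graphs, and implies the operad axioms.
\end{abstract}

\selectlanguage{french}

\begin{abstract}
  On donne une preuve courte des résultats de Chapoton sur les arbustes.
  Ceux-ci forment une opérade binaire quadratique qui se plonge dans
  l'opérade de Zinbiel, où sa version signée est la plus petite
  sous-opérade anticyclique ensembliste contenant l'opérade commutative.
  Le plongement est établi directement, pour une classe de graphes plus
  large, et entraîne les axiomes d'opérade.
\end{abstract}

\selectlanguage{english}

\section*{Introduction}

Symmetrising the product of a Zinbiel algebra \cite{Lod01} gives a
commutative associative product, and this embeds the operad $\comm$ in
the operad $\zinb$. The latter is anticyclic \cite{Cha05}, so that
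$\sym_{n+1}$ acts on its component of degree $n$. What does $\comm$
generate in $\zinb$ if one may use compositions and these actions, but no
sums?

Chapoton answered this question in \cite{Cha10} by means of graphs called
shrubs. He proved that shrubs form an operad $\arbu$ which embeds in
$\zinb$, that $\arbu$ has a binary quadratic presentation, and that the
required closure of $\comm$ consists of the shrubs with a sign. This
article gives a shorter proof of all these statements (Theorems
\ref{thm_operad}, \ref{thm_presentation} and \ref{thm_anticyclic}).

In \cite{Cha10}, closure under composition is proved by a case analysis
on two forbidden patterns, and the operad axioms are checked by hand. The
presentation is a confluence argument in six cases. Injectivity is
obtained by computing the reduced rational fraction of a shrub and
rebuilding the shrub from its factors. Chapoton, Hivert and Novelli
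\cite{CHN} later met the same operad in a family of operads of formal
fractions, which they studied using rewriting and red and white trees.

We replace these arguments by two observations. The first is that the
image of a shrub in $\zinb$, a sum of total orders, displays the graph:
the shortest initial segments ending at a vertex are the paths from the
ground to that vertex. This gives injectivity, and the operad axioms are
then inherited from $\zinb$. Neither fractions nor forbidden patterns are
involved. The second is that, in a shrub, the sets of ground vertices
lying below the various vertices are nested or disjoint. This splits
every shrub into smaller ones, which gives closure under composition and
the presentation.

The objects, their compositions and the map to $\zinb$ all come from
\cite{Cha10}. The recursive structure of shrubs, which mirrors that of
series-parallel posets, is also due to Chapoton \cite{Cha08,Cha10}; only
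its proof is different here. The total orders in question are the basic
words of a point search antimatroid \cite{KLS91}. Inheriting the operad
axioms through an injection is a familiar device, used for instance in
\cite{CHN}, and so is the use of unrooted trees for cyclic symmetry
\cite{GK95}. No result about shrubs is assumed. We quote only the operad
$\zinb$ and, in the last section, the realisation of its anticyclic
structure in the operad of moulds.

The first section contains the two observations. The second constructs
the operad, together with its embedding, and gives its presentation. The
third treats the anticyclic structure, by writing the fraction of a shrub
as a product over an unrooted tree.

\section{Combinatorics of shrubs}

\subsection{Definitions}

A \textbf{layered graph} on a finite nonempty set $I$ consists of a height
function $h:I\to\NN$ and, for each $x\in I$, a set $D(x)$ of vertices of
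height $h(x)-1$, which is nonempty whenever $h(x)>0$. If $y\in D(x)$, we
join $x$ and $y$ by an edge and say that $x$ \textbf{covers} $y$. The
vertices of height $0$ are the \textbf{roots}. A graph with one vertex is
\textbf{trivial}.

A \textbf{shrub} is a layered graph such that
\begin{enumerate}
\item[(S1)] if $y,z\in D(x)$, then $D(y)=D(z)$;
\item[(S2)] any two sets $D(x)$ and $D(y)$ are nested or disjoint.
\end{enumerate}
These conditions restate the two forbidden patterns of \cite{Cha10}. A
failure of (S1) is a vertex covering $y$ and $z$, together with a vertex
covered by $y$ but not by $z$. A failure of (S2) is a zigzag on five
vertices, in which $x$ covers $a,b$ but not $c$, and $y$ covers $b,c$ but
not $a$.

Let $Q$ and $R$ be layered graphs on disjoint sets. Their
\textbf{product} $QR$ is their disjoint union. The layered graph $Q\tri R$
is obtained from $QR$ by raising the heights in $R$ by $1$ and making
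every root of $R$ cover every root of $Q$. It is connected, since the
added edges form a complete bipartite graph to which every vertex is
joined by a descending path.

\subsection{Decomposition lemmas}

\begin{lemma}
  \label{closure}
  Each of $QR$ and $Q\tri R$ is a shrub if and only if $Q$ and $R$ are
  shrubs.
\end{lemma}

\begin{proof}
  Conditions (S1) and (S2) pass to induced subgraphs and to disjoint
  unions. It remains to check $Q\tri R$ when $Q$ and $R$ are shrubs. In
  passing from $QR$ to $Q\tri R$, the only sets $D(x)$ that change are
  those of the roots of $R$, which all become the set $B$ of roots of $Q$.
  Two vertices of $Q$, or two vertices of $R$, that had the same $D$
  therefore still do. This gives (S1), as $D$ is empty on $B$. Since $B$
  is the whole of height $0$, it contains every $D(x)$ that it meets,
  which gives (S2).
\end{proof}

The \textbf{shadow} $s(x)$ of a vertex $x$ is the nonempty set of roots
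that can be reached from $x$ by a descending path. The shadow of a root
$x$ is $\{x\}$.

\begin{lemma}
  \label{shadow}
  In a shrub, adjacent non-roots have the same shadow, and any two shadows
  are nested or disjoint.
\end{lemma}

\begin{proof}
  The shadow of a non-root $x$ is the union of the shadows of the elements
  of $D(x)$, so it depends only on $D(x)$. If $h(x)\geq 2$, it follows
  from (S1) that the elements of $D(x)$ all have the same shadow, which is
  then $s(x)$. This is the first claim. By descending, we see that the
  shadow of any non-root equals $s(y)=D(y)$ for some $y$ of height $1$.
  The other shadows are singletons, so the second claim follows from (S2).
\end{proof}

The \textbf{crown} $C(P)$ of a layered graph $P$ is the set of non-roots
whose shadow contains all the roots. Directly from the definitions,
\begin{equation}
  \label{crown}
  C(P)=\emptyset\ \text{ if $P$ is trivial or a product},
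  \qquad C(Q\tri R)=C(Q)\sqcup R,
\end{equation}
where $R$ also denotes its set of vertices.

\begin{proposition}
  \label{decomposition}
  Every nontrivial shrub $P$ is of the form $QR$ or $Q\tri R$, where $Q$
  and $R$ are shrubs.
\end{proposition}

\begin{proof}
  By Lemma \ref{closure}, it suffices to find layered graphs $Q$ and $R$.

  Suppose that the crown is nonempty. By Lemma \ref{shadow}, no edge joins
  it to a non-root outside it. Its vertices of height $1$ cover all the
  roots. Hence $P=Q\tri R$, where $R$ is the graph induced on the crown,
  lowered by $1$, and $Q$ is the graph induced on the complement.

  Suppose that the crown is empty. Then there are at least two roots, for
  otherwise every non-root would be in the crown. So no shadow contains
  all the roots. Let $A$ be a maximal shadow. By Lemma \ref{shadow}, each
  vertex has its shadow either inside $A$ or disjoint from $A$, and both
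  kinds of vertices occur. Adjacent vertices have intersecting shadows, so
  they are of the same kind. Hence $P$ is the product of the graphs
  induced on the two kinds.
\end{proof}

\subsection{Compatible orders}

Total orders are written as lists, starting from the minimum. A total
order on the vertices of a layered graph is \textbf{compatible} if every
non-root $x$ comes after at least one element of $D(x)$. Any listing by
increasing height is compatible.

\begin{proposition}
  \label{recover}
  A layered graph is determined by its set of compatible orders.
\end{proposition}

\begin{proof}
  Call \emph{path to $x$} a list $x_0,\dots,x_k=x$ in which $x_0$ is a
  root and $x_j$ covers $x_{j-1}$ for $1\leq j\leq k$. The paths to $x$
  all have $h(x)+1$ terms, and their next-to-last terms form the set
  $D(x)$. So it suffices to recover these paths.

  Every path is an initial segment of a compatible order: append the
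  remaining vertices by increasing height. Conversely, in a compatible
  order, the initial segment ending at $x$ contains a path to $x$ as a
  sublist: start from $x$ and repeatedly pass to a covered vertex that
  occurs earlier. The paths to $x$ are thus exactly the shortest initial
  segments of compatible orders that end at $x$.
\end{proof}

\section{The operad of shrubs}

\subsection{Definition and morphism to $\zinb$}

Let $I$ and $J$ be disjoint finite nonempty sets, and let $i\in I$. For a
total order $w$ on $(I\setminus\{i\})\sqcup J$, write $w|_J$ for its
restriction to $J$. Write $w/J$ for the order on $I$ obtained by renaming
$i$ the first element of $J$ in $w$ and erasing the other elements of $J$.
The space $\zinb(I)$ has a basis over $\QQ$ formed by the total orders on
$I$, and the composition of the operad $\zinb$ is
\begin{equation}
  \label{zinb}
  \pi\circ_i\sigma=\sum_{w/J=\pi,\ w|_J=\sigma} w .
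\end{equation}
See \cite{Lod01}, or \cite[\S 4]{CHNT08}, where lists are read in the
opposite direction.

Let $P$ and $Q$ be layered graphs on $I$ and $J$, and let $B$ be the set
of roots of $Q$. As in \cite{Cha10}, the layered graph $P\circ_i Q$ on
$(I\setminus\{i\})\sqcup J$ is obtained by raising $Q$ by $h_P(i)$,
deleting $i$, and joining every former neighbour of $i$ to every element
of $B$. In other words,
\begin{equation}
  D(x)=
  \begin{cases}
    D_Q(x) & \text{if } x\in J\setminus B,\\
    D_P(i) & \text{if } x\in B,\\
    D_P(x), \text{ with $i$ replaced by $B$ if it occurs,}
      & \text{if } x\in I\setminus\{i\}.
  \end{cases}
\end{equation}
Let $\gamma(P)\in\zinb(I)$ be the sum of the orders compatible with $P$.

\begin{lemma}
  \label{morphism}
  For all layered graphs, $\gamma(P\circ_i Q)=\gamma(P)\circ_i\gamma(Q)$.
\end{lemma}

\begin{proof}
  By (\ref{zinb}), we must show that $w$ is compatible with $P\circ_i Q$
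  if and only if $w|_J$ is compatible with $Q$ and $w/J$ is compatible
  with $P$.

  The conditions on $w$ at the vertices of $J\setminus B$ say exactly that
  $w|_J$ is compatible with $Q$. Assume that they hold. Then the first
  element $b$ of $w|_J$ lies in $B$. The conditions at the vertices of $B$
  thus reduce to the one at $b$, which is the condition on $w/J$ at $i$.
  Finally, a vertex $x\in I\setminus\{i\}$ comes after some element of $B$
  if and only if it comes after $b$. So the condition at $x$ is the same
  for $w$ and for $w/J$.
\end{proof}

Let $[1][2]$ and $[1\tri 2]$ be the two graphs obtained by applying the
product and $\tri$ to the trivial graphs on $\{1\}$ and $\{2\}$.
Substituting $Q$ for $1$ and $R$ for $2$ in them gives $QR$ and $Q\tri R$.
Their images under $\gamma$ are $[12]+[21]$ and $[12]$.

\begin{theorem}
  \label{thm_operad}
  Layered graphs form a set-operad, and $\gamma$ is an injective morphism
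  from this operad to $\zinb$. Shrubs form a suboperad $\arbu$, which is
  generated by $[1][2]$ and $[1\tri 2]$.
\end{theorem}

\begin{proof}
  The map $\gamma$ is injective by Proposition \ref{recover}. It commutes
  with relabellings and with compositions, and sends the trivial graph to
  the unit. The operad axioms hold in $\zinb$, so they hold for layered
  graphs.

  The suboperad generated by $[1][2]$ and $[1\tri 2]$ consists of the
  graphs that can be built from trivial graphs using the product and
  $\tri$. These are shrubs by Lemma \ref{closure}, and every shrub is one
  of them by Proposition \ref{decomposition} and induction.
\end{proof}

\subsection{Presentation by generators and relations}

\begin{theorem}
  \label{thm_presentation}
  The operad $\arbu$ is presented by the binary operations $xy$ and
  $x\tri y$, with the relations
  \begin{equation}
    \label{relations}
    xy=yx,\qquad (xy)z=x(yz),\qquad (x\tri y)\tri z=x\tri(yz).
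  \end{equation}
\end{theorem}

\textbf{Remark}: the presentation in \cite{Cha10} also lists
$(x\tri y)\tri z=(x\tri z)\tri y$, which follows from the first and third
relations.

\begin{proof}
  The first two relations clearly hold in $\arbu$. So does the third, as
  both $(P\tri Q)\tri R$ and $P\tri(QR)$ raise $Q$ and $R$ by $1$ and join
  their roots to all the roots of $P$.

  Call \emph{term} an expression in the two operations with no repeated
  variable. By Theorem \ref{thm_operad}, every shrub is the value of a
  term. We show that two terms $t$ and $t'$ with the same value $P$ are
  equivalent modulo (\ref{relations}), by induction on the number of
  vertices. If $P$ is trivial, then $t=t'$.

  Any term is a product of one or more factors, each of which is a
  variable or has the form $a\tri b$. These factors have connected values,
  which are therefore the connected components of the value of the term.
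  If $P$ is disconnected, the factors of $t$ and $t'$ can thus be matched
  so as to have the same values. Matched factors are equivalent by
  induction, and we conclude by commutativity and associativity.

  If $P$ is connected and nontrivial, then $t=a\tri b$. As long as $a$ has
  the form $c\tri d$, replace $t$ by $c\tri(db)$. This shortens the left
  argument, so we may assume that $a$ is a variable or a product. By
  (\ref{crown}), the set of variables of $b$ is then $C(P)$. In the same
  way, we may assume that $t'=a'\tri b'$, where the set of variables of
  $b'$ is $C(P)$. Now $b$ and $b'$ have the same value, namely the graph
  induced on $C(P)$, lowered by $1$. Likewise $a$ and $a'$ both give the
  graph induced on the complement. We conclude by induction.
\end{proof}

\section{Anticyclic structure}

\subsection{Morphism to the operad of moulds}

We first state the facts that we quote from \cite{Cha07} and
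\cite[\S\S 3--4]{CHNT08}. Write $u_J=\sum_{j\in J}u_j$. The spaces
$\mld(I)=\QQ(u_i : i\in I)$ form an operad, with unit $1/u_1$ and
composition
\begin{equation}
  \label{mould}
  f\circ_i g=u_J\cdot g\cdot f\big\vert_{u_i=u_J}
  \qquad\text{for } f\in\mld(I),\ g\in\mld(J).
\end{equation}
This operad is anticyclic, with $\sym_{n+1}$ acting on
$\mld(\{1,\dots,n\})$ by permuting $u_0,u_1,\dots,u_n$, where
$u_0=-(u_1+\dots+u_n)$. The linear map
\begin{equation}
  \mu:[w_1\dots w_n]\longmapsto
  \prod_{k=1}^{n}\frac{1}{u_{w_k}+\dots+u_{w_n}}
\end{equation}
identifies $\zinb$ with an anticyclic suboperad of $\mld$.

By Theorem \ref{thm_operad}, $\kappa=\mu\circ\gamma$ is an injective
morphism from $\arbu$ to $\mld$. On the generators,
\begin{equation}
  \kappa([1][2])=\frac{1}{u_1u_2},\qquad
  \kappa([1\tri 2])=\frac{1}{(u_1+u_2)u_2}.
\end{equation}
Formula (\ref{mould}) then gives
\begin{equation}
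  \label{kappa}
  \kappa(QR)=\kappa(Q)\kappa(R),\qquad
  \kappa(Q\tri R)=\kappa(Q)\kappa(R)\,\frac{u_Q}{u_Q+u_R}.
\end{equation}

A \textbf{marked tree} of degree $n\geq 1$ is a tree $T$ with leaves
labelled $0,\dots,n$, in which every other vertex $v$ is trivalent and has
a chosen incident edge $m(v)$. For an edge $e$, let $u_e$ be the sum of
the $u_j$ over the leaves $j$ that $e$ separates from $0$. Put
\begin{equation}
  f_T=\frac{\prod_v u_{m(v)}}{\prod_e u_e},
\end{equation}
where $v$ runs over the trivalent vertices and $e$ over all the edges.

\begin{lemma}
  \label{trees}
  The fractions $\kappa(P)$, for $P$ a shrub on $\{1,\dots,n\}$, are
  exactly the fractions $f_T$, for $T$ a marked tree of degree $n$.
\end{lemma}

\begin{proof}
  Hang $T$ from the leaf $0$ and read it as a term. A trivalent vertex $v$
  whose two subtrees give the terms $a$ and $b$ is read as $ab$, $a\tri b$
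  or $b\tri a$, according as $m(v)$ leads towards $0$, $a$ or $b$. Every
  term arises in this way up to commutativity, so every shrub is the value
  of some $T$.

  We check by induction that $f_T=\kappa(P)$, where $P$ is the value of
  $T$. For $n=1$, both sides equal $1/u_1$. Otherwise, let $v$ be the
  neighbour of $0$, and let $Q$ and $R$ be the values of its two subtrees.
  Then
  \begin{equation}
    f_T=\kappa(Q)\kappa(R)\,\frac{u_{m(v)}}{u_Q+u_R}.
  \end{equation}
  Here $u_{m(v)}$ is $u_Q+u_R$, $u_Q$ or $u_R$, according as $P$ is $QR$,
  $Q\tri R$ or $R\tri Q$. This agrees with (\ref{kappa}).
\end{proof}

\subsection{Action on signed shrubs}

Signed shrubs form a set-operad $\arbu\times\{\pm1\}$, in which signs
multiply under composition. An \textbf{anticyclic set-suboperad} of
$\zinb$ or $\mld$ is a set-suboperad whose component of degree $n$ is
stable under $\sym_{n+1}$ for every $n$.

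\begin{theorem}
  \label{thm_anticyclic}
  The map $(P,\varepsilon)\mapsto\varepsilon\gamma(P)$ is an isomorphism
  from $\arbu\times\{\pm1\}$ onto the smallest anticyclic set-suboperad of
  $\zinb$ that contains $\comm$. The same holds for $\kappa$ and $\mld$.
\end{theorem}

\begin{proof}
  The map is a morphism because the composition of $\zinb$ is bilinear. It
  is injective because $\gamma$ is injective and each $\gamma(P)$ is
  nonzero with nonnegative coefficients. Its image contains $\comm$, which
  is generated by $[12]+[21]=\gamma([1][2])$. We prove the remaining
  claims in $\mld$, after applying $\mu$.

  Since $u_0+\dots+u_n=0$, the sums of the variables on the two sides of
  an edge of a marked tree are opposite. A permutation
  $\sigma\in\sym_{n+1}$ therefore sends $f_T$ to $\pm f_{\sigma T}$, where
  $\sigma T$ is $T$ with its leaves relabelled. By Lemma \ref{trees}, the
  set of fractions $\pm\kappa(P)$ is stable under $\sym_{n+1}$.

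  Conversely, an anticyclic set-suboperad that contains $\comm$ contains
  $1/u_1$ and $1/(u_1u_2)$. Exchanging $u_0$ and $u_1$, we find that it
  contains $-1/u_1$ and $-\kappa([1\tri 2])$. Composition with $-1/u_1$
  changes the sign of a fraction. The suboperad thus contains the images
  of both generators of $\arbu$ and is stable under change of sign, so it
  contains every $\pm\kappa(P)$.
\end{proof}

\end{document}
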